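# A non-Abelian gauge field makes the Laughlin gap of dipolar fermions logarithmic in the dipole strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing estimates of the fractional quantum Hall gap of dipolar fermions are proportional to the dipolar energy $d^2/l_0^3=\delta\,\hbar\omega_c$. This includes the enhancement by Landau-level squeezing proposed by Graß, Baranov and Lewenstein. We prove that their Hamiltonian has a parametrically larger gap, of order $\hbar\omega_c/\ln(1/\delta)$, when the $SU(2)$ gauge potential is isotropic and $\delta$ is small. We use neither a Landau-level projection nor a short-distance cutoff. The main step is an operator inequality, uniform in the particle number and with the sharp leading constant, that bounds the Hamiltonian below by Haldane's pseudopotential. It gives the leading asymptotics of the gap of a finite cloud. In the thermodynamic limit, the filling stays within $O(\delta\ln(1/\delta))$ of $1/3$ over a range of chemical potentials of order $\hbar\omega_c/\ln(1/\delta)$. This order is optimal.

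## I. Introduction

The fractional quantum Hall effect [1,2] requires repulsion between the particles of a Landau level. Identical cold fermions have no $s$-wave collisions, so dipolar forces were proposed to supply it [3]. Graß, Baranov and Lewenstein [4] evaluated the resulting quasihole gap with approximate correlation functions and obtained only $0.0132\,d^2/l_0^3$. They suggested enlarging it with an anisotropic non-Abelian gauge potential that squeezes the Landau levels, and fitted the gain by $\exp(0.529\,\xi^2)$, where $\xi$ is the squeezing parameter. Exact diagonalization later gave a neutral gap several times larger than their unsqueezed value [5]. All these energies are linear in $d^2$.

Spin-orbit coupling can also change the gap through the spinor structure of the levels, as found numerically for electrons [6]. Closest to our work, Burrello, Rizzi, Roncaglia and Trombettoni [7] projected a contact interaction onto the lowest level of an isotropic $SU(2)$ potential. They obtained the first Haldane pseudopotential and studied it numerically for small systems.

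On the rigorous side, Seiringer and Yngvason derived pseudopotentials from short-range forces at fixed particle number [8]. The first pseudopotential is now known to be gapped [9–11], and the gap survives weak projected one-body potentials on the sphere [12]. These results do not cover dipoles in a spinor Landau level, where the projected $1/r^3$ interaction is infinite.

Here we treat that problem. The divergence is renormalized into the energy

$$
U=\frac{\alpha^2}{1+8\alpha^2}\,\frac{\hbar\omega_c}{\ln(1/\delta)},\qquad \delta=\frac{d^2/l_0^3}{\hbar\omega_c},\tag{1}
$$

where $\alpha$ is the non-Abelian coupling in units of $\hbar/l_0$. We prove that $U$ sets the gap. Its ratio to the scale of Refs. [3–5] diverges like $1/[\delta\ln(1/\delta)]$ for weak dipoles.

Section II defines the gap. Section III derives the bound on the pseudopotential model needed for the thermodynamic limit. Section IV compares the gauge potentials, and Section V contains the theorems and their proofs.

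## II. Model and definition of the gap

We set $\hbar=m=l_0=1$, so that $\hbar\omega_c=1$. Let $\boldsymbol\Pi=\mathbf p-\frac12(-y,x)$ and $a=(\Pi_x+i\Pi_y)/\sqrt2$. Let $\hat m=0,1,2,\dots$ be the guiding-center angular momentum, which commutes with $\boldsymbol\Pi$. The Hamiltonian of Ref. [4], for fermions with two internal states, is $H=K+V$ with

$$
K=\sum_j(h_j-E_0),\qquad V=\sum_{j<k}\frac{\delta}{|\mathbf r_j-\mathbf r_k|^3},
$$

$$
h=\tfrac12(\Pi_x-\alpha\sigma_y)^2+\tfrac12(\Pi_y-\beta\sigma_x)^2 .\tag{2}
$$

Here $E_0$ is the lowest eigenvalue of $h$, and $H$ is defined by its quadratic form.

Unless stated otherwise, $\beta=\alpha$ and $0<\alpha^2<3$. The case $\beta=-\alpha$ is equivalent by a spin rotation. We write $L=\ln(1/\delta)$ and take $\delta$ below a threshold depending only on $\alpha$. The positive constants $C,c$ also depend only on $\alpha$.

A quasihole energy measures the resistance of the liquid to expansion only. We use two definitions that also account for compression.

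(i) *Finite cloud.* With $\hat n=a^\dagger a+\sigma_+\sigma_-$, the angular momentum $J=\sum_j(\hat m_j-\hat n_j+1)$ is conserved. The gap $\Delta_N$ is the difference between the two lowest eigenvalues of $H$ at the Laughlin value $J_N=3N(N-1)/2$.

(ii) *Infinite system.* Let $E_\ell(N)$ be the ground-state energy in a square of side $\ell$ with Dirichlet walls, and let $N_\phi=(\ell+1)^2/2\pi$. Put

$$
\Omega_\ell(\mu)=\min_N\,[E_\ell(N)-\mu N].
$$

We denote by $\nu(\mu)$ any limit point, as $\ell\to\infty$, of the filling $N/N_\phi$ of the minimizers. Robustness is measured by the range of $\mu$ over which $\nu(\mu)$ stays at $1/3$.

Our reference model is $W=\sum_{j<k}P_{jk}$ for spinless fermions in the lowest Landau level (LLL). Here $P_{jk}$ projects onto relative angular momentum one [2]. The zero modes of $W$ are the Laughlin function times symmetric polynomials. Their angular momentum $\mathcal M=\sum_j\hat m_j$ is therefore at least $J_N$, with equality only for the Laughlin state.

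We use the following theorem from the literature. On the plane, for every particle number,

$$
W^2\ge\gamma W,\qquad \gamma=\tfrac15 .\tag{3}
$$

This was proved with $\gamma=1/25$ in Ref. [9] and with the stated value in Ref. [10].

## III. The pseudopotential model in the thermodynamic limit

Equation (3) says that overfilling the liquid costs at least $\gamma$. We need a cost proportional to the number of excess particles. On the sphere, such a bound was obtained in Ref. [12] from a strengthened four-body inequality. The following planar version uses only Eq. (3).

**Lemma 1.** On the LLL Fock space,

$$
N\le 1+\sqrt{2\mathcal M/3}+C_*W,\qquad C_*=(2/\gamma)\,e^{16\pi/\gamma}.\tag{4}
$$

*Proof.* First, for any LLL particle $0$ and any number of LLL fermions $j$,

$$
\sum_jP_{0j}\le8 .\tag{5}
$$

Indeed, the potential $e^{-r^2/4}$ has pseudopotentials $2^{-m-1}$, so its projection dominates $P_{0j}/4$. At fixed $\mathbf r_0$, its sum over the fermions is at most its LLL trace, which is $2$.

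Fix $N$ and $\mathcal M$, so that all spaces below are finite-dimensional. Introduce two fermion species $c,d$ and put $S_+=\sum_mc_m^\dagger d_m=S_-^\dagger$. We will rotate $d$ into $c$ while forcing the $c$ particles to form a zero mode.

The species-blind interaction $W=W_c+W_{cd}+W_d$ commutes with $S_\pm$. Let $u^p_{mn}$ be a real orthonormal basis of the pair states with relative angular momentum one. Then $W_c=\sum_pB_p^\dagger B_p$ and $W_{cd}=\sum_pM_p^\dagger M_p$, where

$$
B_p=\tfrac1{\sqrt2}\sum_{mn} u^p_{mn}c_nc_m,\qquad M_p=\sum_{mn} u^p_{mn}d_nc_m,\qquad [B_p,S_+]=\sqrt2M_p .
$$

Let $Z$ project onto $\ker W_c$. Its range is preserved by every $c_m$, $d_m$ and $d_m^\dagger$. Start from a normalized state with all particles in species $d$, and solve

$$
\dot\phi=Z(S_+-S_-)\phi=(S_+-S_-)\phi-\chi,\qquad \chi=(1-Z)S_+\phi .
$$

This evolution is unitary on the range of $Z$ and conserves the total $N$ and $\mathcal M$. For Hermitian $X$,

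$$
\frac{d}{dt}\langle X\rangle=\langle[X,S_+-S_-]\rangle-2\,\mathrm{Re}\langle X\phi,\chi\rangle .\tag{6}
$$

Put $w=\langle W\rangle$. Since $B_p\chi=\sqrt2M_p\phi$, Eq. (3) gives $\|\chi\|^2\le2w/\gamma$. Since $W_c\phi=0$ and $W_d$ commutes with $Z$, Eq. (6) gives

$$
\dot w=-2\,\mathrm{Re}\sum_p\langle M_p\phi,ZM_p\chi\rangle .
$$

Apply Eq. (5) to the vector $\sum_m|m\rangle\otimes Zc_m\chi$, with the $d$ particles as the fermions. This yields

$$
\sum_p\|ZM_p\chi\|^2\le8\sum_m\|Zc_m\chi\|^2 .
$$

With $\zeta=W_c^{-1}\chi$ we have $Zc_m\chi=Z[c_m,W_c]\zeta$. In a sector with $n$ particles of species $c$, Eq. (5) also gives

$$
\sum_m\|[c_m,W_c]\zeta\|^2=n\Big\|\sum_{j=2}^nP_{1j}\zeta\Big\|^2\le16\langle\zeta,W_c\zeta\rangle\le\frac{16}\gamma\|\chi\|^2 .
$$

(A related variance estimate is used in Ref. [13].) Hence $\sum_p\|ZM_p\chi\|^2\le256\,w/\gamma^2$. The Cauchy–Schwarz inequality gives $|\dot w|\le32w/\gamma$, so $w(t)\le e^{32t/\gamma}w(0)$.

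Finally, let $s=\langle N_c-N_d\rangle$ and $q=\langle S_++S_-\rangle$. Equation (6) gives

$$
\dot s=2q,\qquad \dot q=-2s-2\|\chi\|^2,
$$

with $s(0)=-N$ and $q(0)=0$. Solving, we find at $t=\pi/2$

$$
\langle N_d\rangle=\int_0^{\pi/2}\sin(2t)\,\|\chi(t)\|^2\,dt\le C_*w(0).
$$

The $c$ particles form a zero mode, so $3N_c(N_c-1)/2\le\mathcal M$. Thus $N_c\le1+\sqrt{2\mathcal M/3}$, and adding the two bounds proves Eq. (4). ∎

## IV. Abelian and non-Abelian gauge potentials

Let $c_\sigma(\mathbf x)$ be the field operator. Let $\rho$ and $\rho_2$ be the spin-summed density and pair density, normalized to $N$ and $N(N-1)$.

For a one-body operator $G$ acting only on the cyclotron and spin variables, define $c^G_\sigma(\mathbf x)$ by applying $G$ to a particle and then annihilating it at $(\mathbf x,\sigma)$. The anticommutation relations give

$$
\sum_\sigma\|c^G_\sigma(\mathbf x)\|^2=\frac{\operatorname{tr}GG^\dagger}{2\pi},\qquad \int d\mathbf x\sum_\sigma c^{G\dagger}_\sigma c^G_\sigma=\sum_j(G^\dagger G)_j ,\tag{7}
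$$

where the trace runs over those variables. In particular, every state of a single level satisfies $\rho\le1/2\pi$ and $\rho_2(\mathbf x,\mathbf y)\le\rho(\mathbf x)/2\pi$.

### A. Abelian and squeezed levels

The squeezed states of Ref. [4] are spinless LLL states in the variable $\tilde z=e^{-\xi}x+ie^{\xi}y$. They belong to the kinetic energy $\frac12(e^{2\xi}\Pi_x^2+e^{-2\xi}\Pi_y^2)$, and $\xi=0$ is the Abelian case.

Averaging $r^{-3}$ over the direction of $\tilde z$ gives $p(\xi)|\tilde z|^{-3}$, where $p$ is a Legendre function:

$$
p(\xi)=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,(\cosh2\xi+\sinh2\xi\cos\varphi)^{-3/2}=P_{1/2}(\cosh2\xi).
$$

For large $|\xi|$ it behaves as $(2/\pi)e^{|\xi|}$. The Laughlin and quasihole correlation functions are rotation invariant in $\tilde z$. The gap of Ref. [4] therefore obeys exactly $\Delta_V(\xi)=p(\xi)\Delta_V(0)$, and the fit in $\xi^2$ does not extend to large $\xi$. This is the dipolar analogue of a scaling law of Balram and Jain [14].

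Moreover, $c(\mathbf x)^2=0$, so in $\rho_2$ we may subtract from $c(\mathbf y)$ its component along $c(\mathbf x)$. This gives $\rho_2\le\rho(\mathbf x)(1-e^{-\tilde r^2/2})/2\pi$, with $\tilde r$ the separation in squeezed coordinates. Integrating, every state of the squeezed level satisfies

$$
\langle V\rangle\le\sqrt{\pi/8}\;p(\xi)\,\delta N .\tag{8}
$$

At fixed squeezing, the energy scale thus remains linear in $\delta$.

### B. The isotropic $SU(2)$ potential

For $\beta=\alpha$,

$$
h=a^\dagger a+\tfrac12+\alpha^2+i\sqrt2\,\alpha\,(a\sigma_+-a^\dagger\sigma_-).
$$

This operator commutes with $\hat n$. Its levels are $\alpha^2+\frac12$ for $n=0$, and $\alpha^2+n\pm\sqrt{1/4+2\alpha^2n}$ for $n\ge1$. For $0<\alpha^2<3$, the lowest is the lower level with $n=1$ [7]. It consists of the spinors

$$
(\cos\theta\,u,\ i\sin\theta\,a^\dagger u),\qquad u\in\mathrm{LLL},\qquad \tan2\theta=2\sqrt2\,\alpha,\quad |\theta|<\pi/4 .
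$$

We identify this level with the LLL. Let $P$ be its projector, $Q=1-P$, and $N_Q=\sum_jQ_j$. Then $K\ge cN_Q$. From now on $W$ acts on the particles in the lowest level.

Consider a pair in this level with antisymmetric orbital function $\Phi$. At coincident positions the equal-spin components vanish, and so does $(a_1^\dagger+a_2^\dagger)\Phi$. The two mixed components there equal

$$
\mp\frac{i}{\sqrt2}\cos\theta\sin\theta\;a_{\rm rel}^\dagger\Phi,\qquad a_{\rm rel}=\frac{a_1-a_2}{\sqrt2}.
$$

Among the relative states $a^\dagger_{\rm rel}|m\rangle$, only $m=1$ is nonzero at the origin of $(z_1-z_2)/\sqrt2$, where its squared modulus is $1/2\pi$. Including the Jacobian $1/2$, we obtain for any many-body state

$$
\int d\mathbf x\,\|c^P_\downarrow(\mathbf x)c^P_\uparrow(\mathbf x)\psi\|^2=\frac{\sin^22\theta}{16\pi}\langle W\rangle=\frac{UL}{2\pi}\langle W\rangle .\tag{9}
$$

This is the contact pseudopotential of Ref. [7]. For lowest-level states the left side equals $\frac12\int\rho_2(\mathbf x,\mathbf x)\,d\mathbf x$. Every such state that is not a zero mode therefore has infinite dipolar energy.

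Up to phases, the normalized overlaps of $c^P_\sigma(\mathbf x)$ and $c^P_\sigma(\mathbf y)$ at distance $r$ are $e^{-r^2/4}$ for spin up and $(1-r^2/2)e^{-r^2/4}$ for spin down. The parts of $c^P_\sigma(\mathbf y)$ orthogonal to $c^P_\sigma(\mathbf x)$ thus have total squared norm at most

$$
\frac1{2\pi}\min\Big\{1,\ \frac{r^2}2(\cos^2\theta+3\sin^2\theta)\Big\}\le\frac{\min\{1,r^2\}}{2\pi}.
$$

By the triangle inequality, lowest-level states obey

$$
\sqrt{\rho_2(\mathbf x,\mathbf y)}\le\sqrt{\rho_2(\mathbf x,\mathbf x)}+\min\{1,r\}\sqrt{\rho(\mathbf x)/2\pi}.\tag{10}
$$

For a zero mode the first term on the right vanishes, and integration gives

$$
\langle H\rangle=\langle V\rangle\le\delta N\qquad\text{(zero modes)}.\tag{11}
$$

The Laughlin state and its quasiholes thus remain on the dipolar scale. We now show that all other states are lifted to the scale $U$.

## V. Results

### A. Comparison with the pseudopotential

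We need only the core of the interaction,

$$
V_0=\delta^{-2}\sum_{j<k}\mathbf 1(|\mathbf r_j-\mathbf r_k|<\delta)\le V .
$$

**Theorem 1.** With $U_-=(1-CL^{-1/4})U$, and for every $N$,

$$
H\ge K+V_0\ge U_-W+cL^{-1/4}N_Q\ge U_-(W+N_Q).\tag{12}
$$

The proof adapts Dyson's lemma in its two-dimensional and high-momentum forms [15]. Its errors are bounded by multiples of $W$ and $N_Q$, which is why the result is uniform in $N$.

*Proof.* Define the magnetic disc average

$$
F_R=\frac1{\pi R^2}\int_{|\mathbf u|<R}e^{i\mathbf u\cdot\boldsymbol\Pi}\,d\mathbf u .
$$

It is a function of $a^\dagger a$, with $\|F_R\|\le1$, $0\le1-F_R\le R^2\boldsymbol\Pi^2/8$, and $\operatorname{tr}F_R^2=4/R^2$ including spin. Set

$$
b=L^{-1/4},\qquad D=\mathbf 1(\hat n\le b^{-2}),\qquad G=F_\delta D+F_b(1-D).
$$

Then $\|G\|\le1$, $\operatorname{tr}G^2\le C/b^2$ and $GP=F_\delta P$.

For a normalized state $\psi$, consider the pair amplitude

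$$
T_G\psi=c_\tau(\mathbf x)c^G_\sigma(\mathbf x)\psi .
$$

It is a function of $\mathbf x,\sigma,\tau$ and of the other $N-2$ particles, and we take its $L^2$ norm in all these variables. Let $I$ be the indicator that none of the other particles lies within $2b$ of $\mathbf x$. We bound $\|IT_G\psi\|$ from above and below.

*Upper bound.* Write $G=F_\delta+(F_b-F_\delta)(1-D)$. The Cauchy–Schwarz inequality on the disc of radius $\delta$ gives

$$
\|T_{F_\delta}\psi\|^2\le\frac2\pi\langle V_0\rangle .\tag{13}
$$

For the second term, let $\varphi$ be a one-particle spinor. Let $\bar\varphi(r)$ be the average of $(e^{i\mathbf u\cdot\boldsymbol\Pi}\varphi)(\mathbf x)$ over $|\mathbf u|=r$. Then

$$
(F_R\varphi)(\mathbf x)=\int_0^12s\,\bar\varphi(Rs)\,ds,
$$

and $|\bar\varphi'(r)|$ is at most the circular average of $|\boldsymbol\Pi\varphi|$. Integrating $\bar\varphi'$ from $\delta s$ to $bs$ and using Cauchy–Schwarz gives

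$$
|((F_b-F_\delta)\varphi)(\mathbf x)|^2\le\frac{\ln(b/\delta)}{2\pi}\int_{|\mathbf y-\mathbf x|<b}|\boldsymbol\Pi\varphi|^2\,d\mathbf y .
$$

Apply this to particle 1 in $(1-D_1)\psi$, with $\mathbf x=\mathbf r_j$, and sum over $j\ge2$. The indicator $I$ retains only those $j$ that are at least $2b$ away from all other particles $k\ge2$. Their discs of radius $b$ are disjoint, so no kinetic energy is counted twice.

On the range of $1-D$, the spectrum found in Section IV B gives $\boldsymbol\Pi^2\le2(1+Cb)(h-E_0)$. Therefore

$$
\|IT_{(F_b-F_\delta)(1-D)}\psi\|^2\le\frac L{2\pi}N\|\boldsymbol\Pi_1(1-D_1)\psi\|^2\le\frac L\pi(1+Cb)\langle K\rangle .\tag{14}
$$

*Lower bound.* Decompose

$$
c_\tau c^G_\sigma=c^P_\tau c^{GP}_\sigma+c^P_\tau c^{GQ}_\sigma+c^Q_\tau c^G_\sigma,
$$

and call the first term $T^0$. In each of the other terms, bound the field without $Q$ in norm and integrate the field with $Q$, using Eq. (7). This gives

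$$
\|T_G\psi-T^0\psi\|\le\frac Cb\langle N_Q\rangle^{1/2}.\tag{15}
$$

The operator $F_\delta$ multiplies the two spin components of the lowest level by numbers $1-O(\delta^2)$. Equal-spin products in $T^0$ vanish, so Eq. (9) yields

$$
t^2:=\|T^0\psi\|^2\ge(1-C\delta^2)\frac{UL}\pi\langle W\rangle .\tag{16}
$$

Next, $1-I$ is at most the number of other particles within $2b$ of $\mathbf x$. Hence

$$
\|(1-I)T^0\psi\|^2\le\iint_{|\mathbf y-\mathbf x|<2b}\sum_{\sigma,\tau,\sigma'}\|c_{\sigma'}(\mathbf y)c^P_\tau(\mathbf x)c^{GP}_\sigma(\mathbf x)\psi\|^2 .
$$

Split $c(\mathbf y)=c^P(\mathbf y)+c^Q(\mathbf y)$. In the first part, bound $c^P(\mathbf y)$ in norm. In the second, bound the two fields at $\mathbf x$ in norm. The result is

$$
\|(1-I)T^0\psi\|^2\le Cb^2\big(t^2+\langle N_Q\rangle\big).\tag{17}
$$

*Conclusion.* Equations (13)–(15) and (17) imply

$$
(1-Cb)\,t\le\sqrt{\frac2\pi\langle V_0\rangle}+\sqrt{\frac L\pi(1+Cb)\langle K\rangle}+\frac Cb\sqrt{\langle N_Q\rangle}.
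$$

Since $N_Q\le CK$ and $1/b=b\sqrt L$, we get $t^2\le(1+Cb)(L/\pi)\langle K+V_0\rangle$. Together with Eq. (16), this gives $K+V_0\ge(1-Cb)UW$.

Now take a convex combination with $K+V_0\ge cN_Q$, giving the latter the weight $b$. This proves the middle inequality of Eq. (12). The last one follows from $U=O(1/L)$. ∎

### B. Trial states

Suppose $K\Psi=0$, and let $F$ be a real, bounded, symmetric Lipschitz function of the positions. Integration by parts gives

$$
\langle F\Psi,KF\Psi\rangle=\frac12\sum_j\int|\nabla_jF|^2|\Psi|^2 .\tag{18}
$$

We use this identity in two ways, for normalized lowest-level states $\Psi$.

*Short-distance correlations.* Put $L'=L-\ln L$. Let $f(r)=\ln(r/\delta)/L'$ for $\delta\le r\le1/L$, with $f=0$ below this range and $f=1$ above it. Then

$$
\int f'^2\,d^2r=\frac{2\pi}{L'},\qquad\int\frac{\delta f^2}{r^3}\,d^2r\le\frac{4\pi}{L'^2}.
$$

Take the Dyson-type factor $F=\min_{j<k}f(|\mathbf r_j-\mathbf r_k|)$. Almost everywhere its gradient comes from a single pair, so

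$$
\langle F\Psi,HF\Psi\rangle\le\frac12\iint\rho_2\,\big(f'^2+\delta f^2/r^3\big).
$$

On the support of $f'$, Eq. (10) gives $\rho_2(\mathbf x,\mathbf y)\le\rho_2(\mathbf x,\mathbf x)+C\rho(\mathbf x)/L$. Using Eq. (9) and $\rho_2\le\rho/2\pi$, we obtain

$$
\langle F\Psi,HF\Psi\rangle\le\frac L{L'}U\langle W\rangle_\Psi+\frac{CN}{L^2},\qquad\|F\Psi\|^2\ge1-\frac N{4L^2}.\tag{19}
$$

*Confinement.* Suppose $\Psi$ occupies only orbitals $m\le m_0$, and fix $\eta>0$. The orbitals have Gaussian tails and occupation at most one. The expected number of particles beyond the radius $(1+\eta)\sqrt{2m_0}$ is therefore exponentially small in $m_0$.

Include in the minimum defining $F$ a one-body factor for each particle, falling from one to zero over a unit distance beyond this radius. The loss of norm and the additional kinetic energy (18) are then exponentially small. We call the resulting state a droplet. For zero modes we omit the pair factors $f$.

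### C. Gap of a finite cloud

Let $\gamma_N\ge1/5$ be the lowest nonzero eigenvalue of $W$ for $N$ particles with $\mathcal M=J_N$.

**Theorem 2.** For every $N\ge2$,

$$
\Delta_N\ge\frac{U_-}5-N\delta .\tag{20}
$$

When the right side is positive, the ground state in the sector $J_N$ is unique. Its squared overlap with the Laughlin state is at least $1-5N\delta/U_-$. Every sector $J<J_N$ has energy at least $U_-/5$. At fixed $N$,

$$
\lim_{\delta\to0}\ \ln(1/\delta)\,\Delta_N=\frac{\alpha^2}{1+8\alpha^2}\,\gamma_N .\tag{21}
$$

*Proof.* At fixed $N$ and $J$, only finitely many eigenvalues of $K$ lie below any given energy. The spectrum of $H$ in that sector is therefore discrete.

For $J\le J_N$, the only zero mode with $N_Q=0$ is the Laughlin state $\Psi_{\rm L}$. On these sectors, Eqs. (3) and (12) give

$$
H\ge\frac{U_-}5\big(1-|\Psi_{\rm L}\rangle\langle\Psi_{\rm L}|\big).
$$

By Eq. (11), the lowest eigenvalue at $J_N$ lies in $[0,N\delta]$. The min-max principle gives Eq. (20), and the displayed inequality gives the overlap bound and the bound for $J<J_N$.

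At fixed $N$, the middle form of Eq. (12) puts the second eigenvalue above $\min\{\gamma_NU_-,\,cL^{-1/4}\}$. For an upper bound, apply Eq. (19) to the span of $\Psi_{\rm L}$ and an eigenvector of $W$ with eigenvalue $\gamma_N$. Multiplication by $F$ preserves $J$ and antisymmetry, so the second eigenvalue is at most $(\gamma_N+o(1))U$. This proves Eq. (21). ∎

In particular, $\Delta_N\ge(\frac15-o(1))U$ whenever $N\delta\ln(1/\delta)\to0$. The leading constant in Theorem 1 cannot be improved, since a larger one would contradict Eq. (21).

### D. The infinite system

**Theorem 3.** Let $\mu_0=U_-/2C_*$, which is of order $1/\ln(1/\delta)$.

(a) For $0<\mu<\mu_0$,

$$
-\frac{\delta}{3\mu}\le\nu(\mu)-\frac13\le\frac{\delta}{3(\mu_0-\mu)} .\tag{22}
$$

For $\mu_0/4\le\mu\le3\mu_0/4$, it follows that $|\nu-\frac13|\le C\delta\ln(1/\delta)$. In this range, ground states also satisfy $\limsup_{\ell\to\infty}\langle W+N_Q\rangle/N_\phi\le C\delta\ln(1/\delta)$.

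(b) For $\mu\ge15U$, one has $\nu(\mu)\ge1/2$.

(c) In the Abelian or squeezed model of Section IV A, $\nu(\mu)\ge1/2$ already for $\mu\ge\sqrt{\pi/2}\;p(\xi)\,\delta$.

*Proof.* (a) Take a ground state of $N$ particles in the square, and write $\nu=N/N_\phi$. Fill a disc of large radius $R$ with magnetically translated copies of it, on a lattice of spacing $\ell+1$, and antisymmetrize.

The copies do not interact through $V_0$, so $\langle K+V_0\rangle$ is additive. Each guiding center has bounded mean-square distance from the center of its cell. As $R\to\infty$, therefore,

$$
N_{\rm tot}\sim\nu R^2/2,\qquad\langle\mathcal M\rangle\sim N_{\rm tot}R^2/4 .
$$

Apply Lemma 1 to the particles in the lowest level. By concavity of the square root and Theorem 1,

$$
N_{\rm tot}\le1+\sqrt{2\langle\mathcal M\rangle/3}+\frac{C_*}{U_-}\langle K+V_0\rangle .
$$

Dividing by $N_{\rm tot}$ and letting $R\to\infty$ gives

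$$
E_\ell(N)\ge2\mu_0N_\phi\big(\nu-\sqrt{\nu/3}\big).
$$

For $\nu\ge1/3$ the bracket is at least $(\nu-\frac13)/2$. Since also $E_\ell\ge0$,

$$
E_\ell(N)\ge\mu_0N_\phi\,(\nu-\tfrac13)_+ .\tag{23}
$$

For an upper bound, cover all but a fraction $\eta$ of the open unit square by finitely many disjoint closed discs. Scale by $\ell$ and put a Laughlin droplet in each disc. A droplet of $n$ particles has $m_0=3(n-1)$, and its energy is at most $(\delta+o(1))n$ by Eq. (11).

The droplets are separated by distances of order $\ell$, so their mutual energy is $O(\ell)$. Letting $\ell\to\infty$ and then $\eta\to0$ gives

$$
\limsup_{\ell\to\infty}\Omega_\ell(\mu)/N_\phi\le(\delta-\mu)/3 .\tag{24}
$$

Combining Eqs. (23) and (24),

$$
\mu\,(\tfrac13-\nu)+\mu_0\,(\nu-\tfrac13)_+\le\delta/3,
$$

which is Eq. (22). For $\mu\le3\mu_0/4$, Eqs. (22) and (24) bound the ground-state energy $\Omega_\ell+\mu N$ by $(4\delta/3+o(1))N_\phi$. Theorem 1 then gives the bound on $\langle W+N_Q\rangle$.

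(b) Fill the first $n=\lfloor L\rfloor$ orbitals of the lowest level, and form a droplet with $\eta=1/100$, including the pair factors. Equation (5) gives $\langle W\rangle\le4n$. By Eq. (19), the energy per particle is at most $(4+o(1))U$ as $\delta\to0$, and the density is at most $1/\pi$.

Place such droplets on a square lattice with unit clearance. Their mutual energy is at most $\delta$ per particle. As $\delta\to0$ the filling tends to $\pi/[4(1+\eta)^2]>3/4$. Hence, for $\mu\ge5U$,

$$
\limsup_{\ell\to\infty}\Omega_\ell(\mu)/N_\phi\le-\tfrac34(\mu-5U).
$$

A minimizer satisfies $\Omega_\ell\ge-\mu N$. Thus $\nu\ge\frac34(1-5U/\mu)$, which proves (b).

(c) Repeat the construction leading to Eq. (24) with completely filled droplets, which are ellipses when $\xi\ne0$. Equation (8) replaces Eq. (11), and we obtain $\nu\ge1-\sqrt{\pi/8}\,p(\xi)\,\delta/\mu$. ∎

## VI. Conclusion

For weak dipoles, an isotropic $SU(2)$ gauge potential raises the gap of the $\nu=1/3$ liquid from order $\delta\,\hbar\omega_c$ to order $\hbar\omega_c/\ln(1/\delta)$. Any fixed squeezing changes only the prefactor of the smaller scale. The gauge field opens an $s$-wave channel in which the core of the dipolar potential acts with logarithmic strength, and the Laughlin state avoids that channel exactly.

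The results concern the strictly two-dimensional Hamiltonian (2) with $|\alpha|=|\beta|$ and small $\delta$. The spectral gap is established for $N$ up to order $1/[\delta\ln(1/\delta)]$. For infinite systems we have located the filling within $O(\delta\ln(1/\delta))$ of $1/3$, but have not proved that it equals $1/3$ exactly. The constant in Eq. (21) is exact, whereas the ratio $\mu_0/U$ supplied by Lemma 1 is very small and serves only to fix the order of the plateau width.
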